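# Quickest Visibility Queries in Linear Space or in Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be a point in a polygonal domain with $n$ vertices and $h-1$ holes. A quickest visibility query asks for a shortest path from $s$ to a point that sees a query point $q$. We answer such queries in $O(h\log n)$ time with $O(n)$ space, improving Wang's $O(h\log h\log n)$ time with $O(n\log h+h^2)$ space. We also answer them in $O(\log n)$ time with $O(nh^{3+\varepsilon})$ space. The previous space bound for logarithmic query time was $O(n^7)$.

## 1. Introduction

Let $P$ be a closed polygonal domain with $n$ vertices and $h$ boundary components, and fix $s\in P$. Write $d(x)$ for the geodesic distance from $s$ to $x$, and $d(X)=\min_{x\in X}d(x)$. Let $\mathrm{Vis}(q)$ be the set of points visible from $q$. A *quickest visibility query* asks for
$$F(q)=d(\mathrm{Vis}(q))$$
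and a point attaining this value. The path itself can then be read from the shortest path map $\mathrm{SPM}(s)$.

Arkin et al. [1] solved the problem optimally in simple polygons and gave two structures for domains with holes. Wang [2] gave bounds sensitive to $h$. To our knowledge, these are the best previous results. In the table, $K$ is the size of $\mathrm{Vis}(q)$, and preprocessing times assume that $\mathrm{SPM}(s)$ is given.

| | Space | Preprocessing | Query |
|---|---|---|---|
| Arkin et al. [1] | $O(n^22^{\alpha(n)}\log n)$ | $O(n^22^{\alpha(n)}\log n)$ | $O(K\log^2n)$ |
| Wang [2] | $O(n\log h+h^2)$ | $O(n\log h+h^2\log h)$ | $O(h\log h\log n)$ |
| **Theorem 1** | $O(n)$ | $O(n)$ | $O(h\log n)$ |
| Arkin et al. [1] | $O(n^7)$ | $O(n^8\log n)$ | $O(\log n)$ |
| **Theorem 2** | $O(nh^{3+\varepsilon})$ | polynomial | $O(\log n)$ |

**Theorem 1.** *Given $\mathrm{SPM}(s)$, one can build in $O(n)$ time a structure of size $O(n)$ that answers quickest visibility queries in $O(h\log n)$ time. Starting from $P$ alone, preprocessing takes $O(n+h\log h)$ time.*

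This improves all three bounds in the main theorem of [2].

**Theorem 2.** *For every fixed $\varepsilon>0$, one can build in polynomial time a structure of size $O(nh^{3+\varepsilon})$ that answers quickest visibility queries in $O(\log n)$ time.*

The $O(n^7)$ structure of [1] is an explicit subdivision of $P$, the quickest visibility map. We improve that bound as well.

**Corollary 3.** *$P$ has a subdivision of complexity $O(n^{4+\varepsilon})$ such that, in each face, $F$ and an optimal point are given by one formula of constant complexity.*

**Methods and credit.** We cut $P$ along shortest paths, an idea of Wang [2]. Combining it with the corridor construction of [3], we need only $O(h)$ straight cuts, with $O(1)$ on each piece. On each cut, only $O(1)$ sight lines then matter, which gives Theorem 1.

Theorem 2 uses families of tangent rays, as in the visibility complex [4]. Its lower envelopes for rotating segments, and its translation of a query segment onto a vertex, are in the spirit of [1]. The space is linear in $n$ because only $O(h^2)$ of the relevant functions cross any one distance value.

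## 2. Conventions and tools

We use a real RAM in which semialgebraic operations of constant complexity take constant time.

As in [2], we assume that every vertex has a unique shortest path from $s$, that no point has more than three, and that $q$ is not collinear with two vertices of $P$. We also make the standard assumptions that $s$ is interior to $P$ and that no three points among $s$ and the vertices are collinear.

For such a $q$, the set $\mathrm{Vis}(q)$ is the closure of its interior and varies continuously near $q$. Hence $F$ is continuous at $q$. We can therefore run a query on $q+(\delta,\delta^2)$ with $\delta$ infinitesimal and take the limit. So we assume that **$q$ is generic**: it avoids any finite set of lines fixed during preprocessing.

The boundary of $\mathrm{Vis}(q)$ relative to $P$ consists of *windows*. A window starts at a visible vertex and runs directly away from $q$ to the next point of $\partial P$.

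A *chord* of a simple polygon $C$ is a segment in $C$ that meets $\partial C$ exactly in its two endpoints. It splits $C$ into two closed parts. We write $d_C$ and $\mathrm{Vis}_C$ for distance and visibility inside $C$.

We use linear-time triangulation of simple polygons [5], optimal planar point location [6], and the following results.

**(A) Shortest path maps** [7]. $\mathrm{SPM}(s)$ has size $O(n)$. Each cell is star-shaped about its *root* $v$, which is $s$ or a vertex of $P$, and $d(x)=d(v)+|vx|$ in the cell. Each edge is a piece of $\partial P$, an extension of the last segment of the path to a root, or a bisector arc. Only $O(h)$ points have three shortest paths [8; see also 2]. The map can be computed in $O(n+h\log h)$ time [9, 10].

**(B) Simple polygons** [11, 12]. Let $t$ be a vertex of a simple polygon $C$.

- Geodesics in $C$ are unique, and $d_C(t,\cdot)$ is convex along segments in $C$.
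- The shortest path map of $t$ can be built in linear time. It consists of $O(|C|)$ triangles, each with a root. Its interior edges lie on geodesics from $t$.
- The geodesics from $t$ to the ends of an edge $a$ diverge at an *apex* into two convex chains, each turning by less than $\pi$. These are the *sides* of the *funnel* of $(t,a)$.
- The geodesic to an interior point of $a$ leaves the sides at the apex or along a tangent to a side.

**(C) Queries in simple polygons.** After linear preprocessing of $(C,t)$, each of the following takes $O(\log|C|)$ time:

- ray shooting [13];
- minimizing $d_C(t,\cdot)$ over a query segment in $C$ [1, 14];
- minimizing $d_C(t,\cdot)$ over $\mathrm{Vis}_C(q)$ [1].

**(D) Envelopes** [15, 16]. The lower envelope of $k$ partial semialgebraic functions of constant complexity has complexity $O(k\log 2k)$ in one variable and $O(k^{2+\varepsilon})$ in two variables.

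Consequently, $k$ univariate functions with $M$ constant-complexity pieces in total have an envelope with $O(M\log 2k)$ pieces. To see this, cut the domain at every $k$-th breakpoint.

## 3. Rooms and doors

Call a segment $vw\subset P$ *tight* if $|d(v)-d(w)|=|vw|$, that is, if it lies on a shortest path from $s$.

**Lemma 4.** *Given $\mathrm{SPM}(s)$, one can in $O(n)$ time cut $P$ along $O(h)$ tight segments, called doors, into $O(h)$ simple polygons of total size $O(n)$, called rooms. Each door is a common edge of two distinct rooms, each room has $O(1)$ doors, and $s$ is an endpoint of a door.*

*Proof.* **A fine subdivision.** Join the root of each cell of $\mathrm{SPM}(s)$ to all vertices of that cell, and then erase the bisector arcs. This gives a straight-line subdivision $\Gamma$ of size $O(n)$ whose interior edges are tight.

Each face is a triangle or a quadrilateral $vzv'z'$, where $zz'$ was a bisector arc between roots $v,v'$. The quadrilaterals are simple, because shortest paths do not cross and vertices of $P$ have unique shortest paths.

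A shortest path cannot continue beyond a map vertex other than $s$ or a vertex of $P$. By non-collinearity, each side of a face therefore consists of at most two edges of $\Gamma$.

An interior vertex $z\ne s$ of $\Gamma$ has one edge for each shortest path to $z$. Its degree is thus 2, except at $O(h)$ points. Suppress the degree-2 interior vertices other than $s$, and call the resulting interior edges *links*. A link consists of one or two tight segments.

Let $H$ be the connected dual graph of faces and links. It has bounded degree. If $I=O(h)$ interior vertices remain, Euler's formula gives
$$\#\text{links}-\#\text{faces}+1=I+h-1=O(h).$$

**Coarsening.** Take a spanning tree of $H$, and mark the ends of the $O(h)$ non-tree links. Also mark the branching vertices of the smallest subtree that contains the marked faces. In total, $O(h)$ faces are marked.

Cut every link incident to a marked face. This makes $O(h)$ cuts. Each remaining component is a single marked face or a subtree incident to at most two cut links. Gluing its faces along its uncut links gives a topological disk. The faces around $s$ form a cycle in $H$, so some link at $s$ is cut.

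**Making the disks simple.** The boundary of a disk can repeat a vertex $p$ only if $p$ lies on one of its $O(1)$ cut links. The visits to $p$ correspond to maximal runs of consecutive faces around $p$ joined by uncut links. These runs are disjoint paths in the tree.

For each of the $O(1)$ pairs of runs at a common vertex, cut one tree link between them. A subtree meets a path in a single subpath, so this creates no new repeated visits. All parts are now simple polygons. The doors are the segments of the cut links. Every step takes linear time. ∎

The *terminals* of a room are the endpoints of its doors. Every door endpoint that lies in a room is a terminal of that room. The *nodes* are the vertices of $P$ together with the door endpoints.

**Lemma 5.** *For every room $C$ and every $x\in C$,*
$$d(x)=\min_{t\text{ terminal of }C}\bigl(d(t)+d_C(t,x)\bigr).$$

*Proof.* The inequality $\le$ is clear. Conversely, take a shortest path to $x$, and let $y$ be the start of its longest final portion inside $C$. Then $y$ lies on a door of $C$; this includes the case $y=s$. The door is tight, so one of its endpoints $t$ satisfies $d(y)=d(t)+|ty|$. Hence
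$$d(x)=d(t)+|ty|+d_C(y,x)\ge d(t)+d_C(t,x).\qquad∎$$

We build the structures of (B) and (C) for every room and each of its terminals, together with point location. This takes $O(n)$ time and space. By Lemma 5, we can then compute $d(e)$ for any segment $e$ inside a room in $O(\log n)$ time. We call this a *room query*.

## 4. Proof of Theorem 1

Fix $q$, and let $C_q$ be its room. Call a point $x\neq q$, and the direction from $q$ to $x$, *regular* if the line $qx$ contains no node.

### 4.1 Looking through one door

Let $a$ be a door, ordered from its endpoint $a^-$ to its endpoint $a^+$. Let $C$ be its *far room*, the one on the side of $a$ facing away from $q$.

For $x\in a$, let $\sigma_a(x)$ be the longest segment in $C$ that starts at $x$ and points away from $q$. We do not require $x$ to be visible from $q$. Since $C$ is closed,
$$x_i\to x,\quad p_i\in\sigma_a(x_i),\quad p_i\to p\quad\Longrightarrow\quad p\in\sigma_a(x).\tag{1}$$

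For regular $x$, the segment $\sigma_a(x)$ is a chord. It splits $C$ into parts $C^-(x)\ni a^-$ and $C^+(x)\ni a^+$.

**Lemma 6.** *For each terminal $t$ of $C$, one can find in $O(\log n)$ time a threshold $x_t\in a$ such that:*

1. *for regular $x$, we have $t\in C^+(x)$ if $x<x_t$, and $t\in C^-(x)$ if $x>x_t$;*
2. *the function $\varphi(x)=d_C(t,\sigma_a(x))$ is non-increasing on $[a^-,x_t]$ and non-decreasing on $[x_t,a^+]$.*

*Proof.* The segments $\sigma_a(x)$ lie on different rays from $q$, so they are disjoint. Thus $C^+(x)$ shrinks as $x$ increases, and a threshold satisfying part 1 exists.

Let $x<x'\le x_t$, and take a regular $y$ between them. The chord $\sigma_a(y)$ separates $t$ from $\sigma_a(x)$, so $\varphi(x)\ge\varphi(y)$. Letting $y\to x'$ and using (1) gives $\varphi(x)\ge\varphi(x')$. The other side is symmetric.

To find $x_t$, let $u(x)$ be the first vertex after $x$ on the geodesic from $x$ to $t$ in $C$. For regular $x$, this geodesic never returns to $\sigma_a(x)$. So $t\in C^+(x)$ exactly when $u(x)$ and $a^+$ lie on the same side of the line $qx$.

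The shortest path map of $t$ divides $a$ into intervals on which $u(x)$ is constant. We store these in a sorted array. Their breakpoints are regular because $q$ is generic. Binary search with the side test finds the interval that contains $x_t$. Inside that interval, the test changes only where the line $qu(x)$ meets $a$. ∎

### 4.2 The visible parts of all doors

**Lemma 7.** *In $O(h\log n)$ time, one can compute a star-shaped polygon $W\subseteq\mathrm{Vis}(q)$ with $O(h)$ vertices that contains every regular visible point of every door.*

*Proof.* We replace the obstacles by $O(h)$ segments, called *screens*.

Consider a door $a$ with far room $C$, and another door $tt'$ of $C$. For regular $x\in a$, the chord $\sigma_a(x)$ ends on $tt'$ exactly when it separates $t$ from $t'$. By Lemma 6, this happens exactly when $x$ lies between $x_t$ and $x_{t'}$. The regular points whose chords end on $\partial P$ therefore form $O(1)$ intervals of $a$, computable in $O(\log n)$ time. Make their closures screens.

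Next consider a door $tt'$ of $C_q$. The directions in which $q$ sees it within $C_q$ form the wedge between the first edges of the geodesics from $q$ to $t$ and to $t'$. The wedge is empty if these edges coincide. We find all $O(1)$ wedges in $O(\log n)$ time.

Take a small triangle around $q$ inside $C_q$, for instance by shrinking toward $q$ its triangle in a triangulation of $C_q$. Make the parts of its boundary outside the wedges screens.

Now follow a regular ray from $q$ until it hits $\partial P$. If it crosses no door, its first screen is on the small triangle. Otherwise, its first screen is at its last door crossing.

Let $W$ be the closure of the union of the regular rays, each truncated at its first screen. Then $W$ has both required containment properties. The screens do not cross, so an angular sweep computes $W$, of size $O(h)$, in $O(h\log 2h)$ time. ∎

### 4.3 The query

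We claim that
$$\mathrm{Vis}(q)=\mathrm{Vis}_{C_q}(q)\ \cup\ \bigcup_{\text{doors }a}\ \bigcup_{x\in a\cap W}\sigma_a(x).\tag{2}$$

The right side is visible from $q$, and it is closed by (1). It contains every regular visible point $p$: use the last door crossed by $qp$, if there is one. Regular visible points are dense in $\mathrm{Vis}(q)$, which proves (2).

By Lemma 5 and (C), we can minimize $d$ over $\mathrm{Vis}_{C_q}(q)$ in $O(\log n)$ time.

For the remaining terms, consider each door $a$ and each terminal $t$ of its far room $C$. By Lemma 5, it suffices to minimize $d(t)+d_C(t,\sigma_a(x))$ over $x\in a\cap W$. By Lemma 6, the minimum is attained at $x_t$ if $x_t\in W$. Otherwise, it is attained at the predecessor or the successor of $x_t$ in $a\cap W$.

We find these two points by shooting rays from $x_t$ along $a$ in the exterior of $W$. For this, enclose $P$ in a box and cut the region between the box and $W$ into two simple polygons by two segments. Preprocess both polygons for ray shooting in $O(h)$ time. A ray crosses each of the two cuts at most once, so each shot takes $O(\log 2h)$ time.

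There are $O(h)$ pairs $(a,t)$, each with at most two candidates $x$. For each candidate, we find $\sigma_a(x)$ by ray shooting in $C$, continuing past the at most one node it grazes. We then apply a room query and return the best point found.

The query takes $O(h\log n)$ time. The stored structures take $O(n)$ space and construction time, and (A) gives the bound when $\mathrm{SPM}(s)$ is not supplied. ∎

## 5. Fans of tangent rays

We turn to Theorem 2. From now on, $\tilde O$ hides powers of $\log 2h$, and never powers of $\log n$.

A *fan* is a family of rays $R(\theta)$, indexed by their direction $\theta$, of one of two kinds.

- A *point fan* consists of all rays from one node.
- A *chain fan* belongs to a funnel side $\gamma$. For $\theta$ strictly between the directions of two consecutive edges of $\gamma$, the ray $R(\theta)$ starts at their common vertex. The opposite rays form a second chain fan.

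The rays of a fan are pairwise disjoint except for shared origins.

Let $\mathcal F$ contain the point fans of all door endpoints. For each room, each of its terminals $t$ and each of its doors $a$, add the point fan of the apex of the funnel of $(t,a)$ and the chain fans of its sides. Then $\mathcal F$ has $O(h)$ fans with $O(n)$ origins in total, counted with multiplicity. It is closed under reversing rays.

**Lemma 8.** *Let $yy'$ be a segment in a room $C$ whose line contains exactly one node $u$. Assume that $u$ is not a door endpoint, that $u$ lies between $y$ and $y'$, and that $uy'$ is a chord. Suppose the part of $C$ cut off by $uy'$ that does not contain $y$ contains a terminal $t$.*

*Then the first edge of the geodesic from $y$ to $t$ in $C$ is $yu$. If $y$ lies on a door, both rays from $u$ along the line belong to fans of $\mathcal F$.*

*Proof.* The geodesic must meet $uy'$. By uniqueness it is straight up to that meeting point, so it passes through $u$. It bends at $u$, because the line contains no other node.

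If $y$ lies on a door $a$, then by (B) either $u$ is the apex of the funnel of $(t,a)$, or the line is tangent to a side of that funnel at $u$. ∎

Fix a fan. A direction is *critical* if the origin changes there, if it bounds the fan's range, or if its ray contains a node other than the origin. There are $O(n)$ critical directions. The open intervals between them are *gaps*.

For non-critical $\theta$, define the following segments on $R(\theta)$.

- $\sigma_0(\theta)$ is the room chord with which the ray begins. It is just the origin if the ray leaves $P$ immediately.
- $\sigma_i(\theta)$, for $i\ge1$, is the room chord that begins where the infinite ray crosses its $i$-th door.
- The *free part* of $R(\theta)$ is $\sigma_0\cup\dots\cup\sigma_j$, where $\sigma_j$ is the first of these segments to end on $\partial P$.

Let $g(\theta)$ be the minimum of $d$ over the free part. The list of crossed doors and the index $j$ are constant on each gap.

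A funnel side lies in one room, so it crosses no door. Hence a ray can start or stop crossing a door $a$ only when it sweeps over an endpoint of $a$, or when its origin reaches or leaves such an endpoint. So $a$ is crossed during $O(1)$ intervals of directions, its *spans*. Doors do not cross each other, so two doors keep their order along the ray as long as both are crossed.

### 5.1 Few level crossings

**Lemma 9.** *Let $Z\subseteq P$ meet each room in a union of $O(1)$ connected sets. For any fan, the directions whose free part meets $Z$ form $O(h)$ intervals, up to finitely many directions. This applies when $Z$ is a segment in $P$, and when $Z$ is $\{d\le r\}$ or $\{d<r\}$.*

*Proof.* Call an ordered family of chords of a room *nested* if each chord separates the earlier ones from the later ones. In a nested family, the chords that meet a given connected set form an interval.

The chords $\sigma_i(\theta)$ fall into $O(h)$ nested families:

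- The chords that start on one door during one span are nested, because they are disjoint and their starting points move monotonically along the door.
- For a point fan, the chords $\sigma_0$ in one room are nested by angle.
- For a chain fan on $\gamma$, the chords $\sigma_0$ are nested. At each origin, $\gamma$ bends around the exterior of its room. So $\sigma_0(\theta)$ separates the two edges of $\gamma$ there, and hence the two portions of $\gamma$. The other chords do not cross it. They either attach to these portions or leave the same origin in angular order.

Directions with trivial $\sigma_0$ form at most one further interval, on which the free part is constant.

Colour a chord red if it meets $Z$. Otherwise, colour it black if it ends on $\partial P$, that is, if it does not end in the relative interior of one of the room's $O(1)$ doors. In each nested family, the colour changes $O(1)$ times.

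The free part meets $Z$ exactly when the first coloured chord along the ray is red. This can change only at one of the $O(h)$ colour changes or ends of families.

For the last statement, a segment meets each door in a connected set, so it meets each room in $O(1)$ components. By Lemma 5, a sublevel set of $d$ meets a room in $O(1)$ geodesic balls of that room, and each ball is connected. ∎

### 5.2 Few pieces

A *piece* of a distance function is an interval of directions on which the value, and a point attaining it, are given by one semialgebraic formula of constant complexity.

**Lemma 10.** *Consider a fan with $m$ origins. In each gap, choose any range of consecutive indices. The function $\theta\mapsto\min_i d(\sigma_i(\theta))$, with $i$ in the chosen range, has $\tilde O(n+hm)$ pieces. In particular, this holds for $g$.*

*Proof.* **One family.** Fix one of the nested families above, its room $C$, and a terminal $t$. Cut the range of directions wherever:

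- the origin changes;
- the ray passes a vertex of the shortest path map of $t$ in $C$; or
- the ray is perpendicular to an edge of that map.

This makes $O(m+|C|)$ cuts. Between cuts, the chord crosses a fixed sequence of map edges.

At each crossing, the derivative of $d_C(t,\cdot)$ along the chord is the cosine of the angle between the chord and that edge, directed away from $t$. Its sign is therefore fixed. By convexity, the minimum lies in a fixed triangle $\Delta$ of the map. If $v$ is the root of $\Delta$, the minimum equals $d_C(t,v)$ plus the Euclidean distance from $v$ to the part of the chord in $\Delta$. This has constant complexity.

By Lemma 5, the distance from $s$ to the chord thus has $O(m+|C|)$ pieces. Each room carries $O(1)$ families, so all families together have $M=O(n+hm)$ pieces.

**Combining the families.** Store the $O(h)$ spans in a segment tree over directions. The doors stored at a tree vertex have a fixed order along the rays in that vertex's angular range. Build a balanced binary tree on this order. For each of its subtrees, form the lower envelope of the corresponding distance functions over the angular range. By (D), these *canonical envelopes* have $\tilde O(M)$ pieces in total.

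In a gap, the chosen doors form a contiguous block in each of the $O(\log 2h)$ lists along a root-to-leaf path of the segment tree. So the desired function is the minimum of $O(\log^2 2h)$ canonical envelopes, and possibly $d(\sigma_0)$.

Each breakpoint of a canonical envelope lies in at most one gap. Summed over the $O(n)$ gaps, the functions being combined therefore have $\tilde O(M+n)$ pieces. Applying (D) in each gap finishes the proof. ∎

Summed over $\mathcal F$, the bound of Lemma 10 is $\tilde O(nh)$.

## 6. Distance to a query ray

**Lemma 11.** *There is a structure of size $\tilde O(nh^3)$ for the following query. We are given a ray that starts on a door, contains no node, and has a direction $\theta$ outside a fixed finite set. In $O(\log n)$ time, the structure minimizes $d$ over the part of the ray up to its first point on $\partial P$.*

*Proof.* The excluded directions include those of all lines through two nodes.

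**Step 1: segments on fan rays.** For each fan of $\mathcal F$, store the door list of every gap. For each of the $O(h^2)$ index ranges $[i,j]$, store the function of Lemma 10. This takes $\tilde O(nh^3)$ space in total.

A subsegment of the free part of a fan ray consists of consecutive whole chords and at most two partial chords. We can thus minimize $d$ over it in $O(\log n)$ time, using binary searches and two room queries.

**Step 2: sliding.** Let $a$ be the door on which the query ray starts. Let $b$ be the last door it meets before reaching $\partial P$. The portion after $b$ needs one room query. If $b\neq a$, it remains to compute $d(e)$, where $e$ is the portion from $a$ to $b$.

Slide $e$ to its left, keeping it parallel and keeping its ends on $a$ and $b$, until it first contains a node $u$. Call the resulting segment $e'$, and let $w$ be the distance between the two lines. The swept trapezoid, possibly a triangle, lies in $P$.

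Either $u$ is a door endpoint, or a door-to-door chord has run into $u$. In the latter case, Lemma 8 applies, with $t$ an endpoint of the door on which that chord ends. In both cases, $e'$ is covered by the free parts of two fan rays from $u$.

Let $e''$ be the set of points of $e'$ whose orthogonal projection lies on $e$. If $e''$ is nonempty, Step 1 gives $d(e'')+w$. This is the length of a feasible path to $e$.

Do the same on the right, and also evaluate $d$ at both ends of $e$. We claim that the least of these values is $d(e)$.

Suppose the minimum is attained at an interior point $p$ of $e$. The last edge of a shortest path to $p$ is perpendicular to $e$, since otherwise moving $p$ would shorten the path. Say this edge arrives from the left.

The edge starts at a node, and the trapezoid has no node outside $e'$. It cannot enter the trapezoid by crossing the interior of $a$ or $b$: doors are tight, so this would give a shortest path that bends at an interior point of $P$. Hence it meets $e'$, at a point of $e''$. Thus $d(p)\ge d(e'')+w$, which proves the claim.

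**Step 3: finding $b$ and $u$.** Let $S(\theta)$ be the set of origins of the rays of $\mathcal F$ with direction $\theta$. It has $O(h)$ elements and includes all door endpoints. The lines of direction $\theta$ through $S(\theta)$ cut the plane into $O(h)$ strips.

Two fans with $m$ and $m'$ origins exchange the order of their lines $O(m+m')$ times. So there are $O(nh)$ intervals of directions on each of which $S(\theta)$ and the order of its lines are fixed.

Fix such an interval, a strip, and a door $a$ that crosses the strip. The corresponding rays form a connected open family. We can move between any two node-free lines of this family while meeting only one node at a time.

During such a motion, the sequence of doors before $\partial P$ can change only when a door-to-door chord runs into a node. By Lemma 8, that node would belong to $S(\theta)$, which is impossible inside a strip. So $b$ is fixed.

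The node $u$ is fixed too. It is the first element of $S(\theta)$ to the left of the strip that lies in the closed wedge or slab, bounded by the lines of $a$ and $b$, that contains $e$. The same holds on the right.

Tabulate $b$ and the two nodes for all $O(nh\cdot h\cdot h)$ triples. Two binary searches locate the entry for a query. If the query line is a strip boundary, either adjacent strip can be used, because the ray itself contains no node. ∎

## 7. Proof of Theorem 2

### 7.1 Reduction to fans

The *back segment* of a fan ray $R(\theta)$ is the free part of the opposite ray from the same origin. A point $q$ on the back segment sees the whole free part of $R(\theta)$, so $F(q)\le g(\theta)$.

A generic $q$ lies on at most one back segment of each fan. Let $G(q)$ be the least of the corresponding values $g(\theta)$ over $\mathcal F$, or $\infty$ if there is none. Thus $G(q)\ge F(q)$.

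**Lemma 12.** *Suppose $q$ does not see $s$. Then either $F(q)=G(q)$, or $F(q)$ is attained on the window of a vertex $u$ that is the first bend of a geodesic in $C_q$ from $q$ to a terminal, where $u$ is not a door endpoint.*

*Proof.* Let $p$ be an optimal point. All earlier points of a shortest path to $p$ are invisible from $q$. So $p$ lies on the window of some vertex $u$. If $u$ is a door endpoint, its point fan gives $G(q)=F(q)$.

Otherwise, $u$ lies in a single room $C$, and the window begins with a chord $uy'$ of $C$. Let $Q$ be the part of $C$ on the hidden side of this chord.

Suppose $Q$ contains no terminal. Then $y'\in\partial P$, the window equals $uy'$, and $Q$ is attached to the rest of $P$ only along the window. Also $s\notin Q$, since $s$ is a door endpoint. The invisible points near $p$ lie in $Q$. So the shortest path to $p$ meets the window before reaching $p$, contradicting optimality.

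Hence $Q$ contains a terminal. Let $yu$ be the longest final portion of $qu$ inside $C$, and apply Lemma 8. If $y=q$, we obtain the second alternative. Otherwise $y$ lies on a door, so the window is the free part of a ray of $\mathcal F$, and $G(q)=F(q)$. ∎

Point location in $\mathrm{SPM}(s)$ tests whether $q$ sees $s$. The second alternative of Lemma 12 involves $O(1)$ windows. We find and evaluate each in $O(\log n)$ time, using ray shooting, a room query, and Lemma 11 for the part beyond $C_q$.

It remains to evaluate $G$.

### 7.2 Triangles and levels

Refine the pieces of each function $g$ so that, on each piece:

- the origin is fixed;
- $g$ is continuous, and either constant or strictly monotone;
- the back segment is trivial throughout or ends on a fixed edge of $P$.

By Lemma 10, the total number of pieces is at most some $N=\tilde O(nh)$. We take $N\ge nh\ge h^2$.

The nontrivial back segments of a piece sweep a triangle. On this triangle, $g$ defines a function of $q$ of constant complexity. The function $G$ is the lower envelope of these functions. The triangles of one fan have disjoint interiors, so point location evaluates any single fan at $q$ in $O(\log n)$ time.

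To break ties, number the fans. Give direction $\theta$ of fan $\Phi$ the *key* $(g(\theta),\Phi)$, and order keys lexicographically. Each piece has two *end keys*, defined by the limits of $g$ at its ends.

Choose *levels* $\lambda_1<\dots<\lambda_k$ among the end keys, including the least and the greatest. Choose them so that at most $h^2$ end keys, counted with multiplicity, lie strictly between consecutive levels. We can take $k=O(N/h^2)$.

**Lemma 13.** *The set $L_j$ of pieces that take a key strictly between $\lambda_{j-1}$ and $\lambda_j$ has size $O(h^2)$.*

*Proof.* At most $h^2$ of these pieces have an end key in that open range.

Consider the remaining ones that belong to a fixed fan $\Phi$, and choose a key $(r,\Phi)$ in the range. Each of these pieces is strictly monotone and passes through the value $r$. So each contributes a distinct interval endpoint to $\{\theta:g(\theta)\le r\}$. By Lemma 9, there are $O(h)$ of them per fan. ∎

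For each $j$, store the lower envelope of the triangle functions of $L_j$, with point location. By (D), the total size is
$$O\bigl(k\,(h^2)^{2+\varepsilon}\bigr)=O(Nh^{2+2\varepsilon}).$$

Let $J(q)$ be the least $j$ such that some fan has key at most $\lambda_j$ at $q$. If there is no such $j$, then $G(q)=\infty$.

Suppose we know $j=J(q)$. The least key at $q$ either equals $\lambda_j$ or comes from a piece of $L_j$. In the first case, it comes from the fan named in $\lambda_j$. Evaluating that fan and the envelope of $L_j$ therefore gives $G(q)$, and a point attaining it, in $O(\log n)$ time.

### 7.3 Finding the level

**Lemma 14.** *There is a straight-line subdivision of size $O(Nh^2)$ such that $J$ is constant on the generic points of each face.*

*Proof.* Let $U_j$ be the union of the closed nondegenerate triangles swept by back segments with key at most $\lambda_j$. Then $U_1\subseteq U_2\subseteq\cdots$, and $J(q)=\min\{j:q\in U_j\}$ for generic $q$. We bound the complexity of $\bigcup_j\partial U_j$ using two kinds of segments, all contained in $P$.

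**Jump segments.** At a critical direction inside the range of a fan, the free part has two one-sided limits. These are collinear segments. The closures of the components of their two set differences are the *jump segments*. There are $O(nh)$ of them over all of $\mathcal F$.

Suppose a segment $e\subset P$ properly crosses a jump segment of direction $\theta_0$. Then the free part meets $e$ for directions just on one side of $\theta_0$, and misses $e$ just on the other side. By Lemma 9, this happens $O(h)$ times per fan. Hence
$$\text{every segment in }P\text{ properly crosses }O(h^2)\text{ jump segments.}\tag{3}$$

**Level segments.** In each fan, the directions with key at most $\lambda_j$ form a set $\{g\le r\}$ or $\{g<r\}$. By Lemma 9, this set consists of $O(h)$ intervals. The limiting back segments at the ends of these intervals are the *level-$j$ segments*. There are $O(h^2)$ per level, and $O(N)$ in all.

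**Counting corners.** Each triangle of $U_j$ has its base on $\partial P$. Each of its other two sides is a level-$j$ segment, or is shared with the adjacent triangle of the same fan except along jump segments. So $\partial U_j$ is covered by edges of $P$, jump segments, and level-$j$ segments.

Call a point of $\partial U_j$ a *corner* if $U_j$ is not locally a half-plane there. A corner is an endpoint of one of the covering segments or a proper crossing of two of them. Edges of $P$ are never properly crossed. Over all $j$, there are:

- $O(N)$ endpoints;
- $O(Nh^2)$ crossings that involve a jump segment, by (3);
- $O(kh^4)=O(Nh^2)$ crossings between two segments of the same level.

Finally, consider a point of $\partial U_i\cap\partial U_j$ that is a corner of neither set. Both sets are locally half-planes there, and one contains the other. So their boundaries coincide locally.

Thus every vertex of $\bigcup_j\partial U_j$ is a corner of some $U_j$. There are $O(Nh^2)$ such points, and planarity gives the lemma. ∎

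Point location in this subdivision gives $J(q)$ in $O(\log n)$ time. A whole query therefore consists of $O(1)$ operations of cost $O(\log n)$.

The total space is $\tilde O(nh^3)+O(Nh^{2+2\varepsilon})$, which is $O(nh^{3+\varepsilon})$ after rescaling $\varepsilon$. Every table, envelope and subdivision above is defined by polynomially many explicit objects of constant complexity, so it can be built in polynomial time. This proves Theorem 2. ∎

### 7.4 Proof of Corollary 3

Take the point fan at every vertex of $P$. Lemma 10 applies to each with $m=1$. The construction at the start of Section 7.2 then gives $\tilde O(n^2)$ triangle functions. Add the zero function on $O(n)$ triangles that cover $\mathrm{Vis}(s)$ exactly.

Each of these functions is an upper bound on $F$. If $q$ does not see $s$, an optimal point lies on a window, and every window is the free part of a ray of one of these fans. So, outside finitely many lines, $F$ is the lower envelope of these functions. By (D), this envelope has complexity $O(n^{4+\varepsilon})$. ∎
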